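\documentclass{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qpp}{\QQ_{p^2}}
\newcommand{\Ep}{E_{p^\infty}}
\newcommand{\BdR}{\BB^+_{\mathrm{dR}}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calR}{\mathcal R}
\newcommand{\vp}{\varphi}
\newcommand{\vE}{v_{\tilde{\EE}}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
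\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Signed Selmer groups and Lubin--Tate periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $E/\QQ$ be an elliptic curve and $p$ an odd prime of good reduction at which $a_p$ vanishes. For any number field $L$, Lei and Zerbes used $(\vp,\Gamma)$-modules to define signed Selmer groups of $E$ over $L(\mu_{p^\infty})$, and they proved that these groups are also cut out by Kobayashi's ``jumping conditions''. We give a short proof of this theorem, in which the two signs appear as the two automorphisms of $\Qpp$. It uses neither Wach modules nor half-logarithms, and it needs no hypothesis on the $p$-torsion of $E$. The same method proves their comparison with the usual Selmer group in the ordinary case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

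 Let $E/\QQ$ be an elliptic curve, and let $p$ be an odd prime of good reduction such that $a_p=0$. Write $T$ for the $p$-adic Tate module of $E$, $V=T\otimes\Qp$, and $\hat E$ for the formal group. For a field $F$, put $F_n=F(\mu_{p^n})$ and $F_\infty=\bigcup_nF_n$. The plus and minus Selmer groups of Kobayashi \cite{kobayashi03} are defined over $\QQ_\infty$ by conditions on the traces of local points. In \cite{leizerbes12}, Lei and Zerbes defined signed Selmer groups $\Sel^i(E/L_\infty)$, $i=1,2$, for every number field $L$, and showed that they admit a description of the same kind. The purpose of this paper is to give a simpler proof of their result.

 We begin by recalling the statement. Let $K$ be any finite extension of $\Qp$, let $v_1$ span $\Fil^0\DD_{\cris}(V)$, and put $v_2=\vp(v_1)$. Berger's comparison isomorphism expresses a class $x\in\HIw(K,T)=\DD_K(T)^{\psi=1}$ as $x_1v_1+x_2v_2$. At the primes above $p$, the group $\Sel^i(E/L_\infty)$ has as its local condition the annihilator of
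 \[ \HIw(K,T)^i=\left\{x\in\HIw(K,T):\vp(x_i)=-p\psi(x_i)\right\}, \]
 where $K$ is the completion of $L$. On the other hand, for $n>N$ let $\hat E^i_N(K_n)$ be the group of points $P\in\hat E(K_n)$ which satisfy the ``jumping conditions''
 \begin{equation}\label{jumping}
  \Tr_{K_n/K_N}P=0,\qquad \Tr_{K_n/K_m}P\in\hat E(K_{m-1})\quad\text{for all $N<m\le n$ with $m\not\equiv i\bmod 2$}.
 \end{equation}
 These points define a Selmer group $\Sel^{(i)}_N(E/L_\infty)$. The main theorem of Lei and Zerbes \cite[Proposition~4.18]{leizerbes12} asserts that
 \[ \Sel^{(i)}_N(E/L_\infty)=\Sel^i(E/L_\infty)\qquad(i=1,2) \]
 for every $N$ which is large enough for the reciprocity law of Cherbonnier and Colmez to apply. This is Theorem~\ref{main} below. It is proved in \emph{op.\,cit.} under the assumption that $E(K_\infty)$ has no $p$-torsion, which we do not need.

 The idea of our proof is to work with the periods of $V$ itself. Because $a_p=0$, the $v_1$-coordinates of the elements of $V$ form a line $\Qpp\Omega$ over the unramified quadratic extension $\Qpp$ of $\Qp$. The two automorphisms of $\Qpp$ therefore give two linear forms $c_1,c_2:\BB^\dagger\otimes V\to\BB^\dagger$, and $x$ belongs to $\HIw(K,T)^i$ exactly when $g=c_i\big((1-\vp)x\big)$ is zero. If $p^{-n}\partial_n(x)v_1$ denotes the dual exponential of $x$ at level $n$, then
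 \[ \partial_n(x)-\partial_{n-1}(x)=\theta(\Omega)\cdot\theta\big(\vp^{-n}(g)\big)\qquad\text{for $n>N$, $n\equiv i\bmod 2$}. \]
 For large $n$, the left-hand side vanishes precisely when $x$ is orthogonal to the points of $\hat E(K_n)$ with trace zero to $K_{n-1}$. Both inclusions in the theorem can be read off from this identity.

 As in \cite{leizerbes12}, we rely on local duality and on the reciprocity law of \cite{cherbonniercolmez99}. The identity above replaces the rest of the original argument: the explicit basis of the Wach module, the half-logarithms and their zeros, the power series description of $\BB^{\dagger}_K$, the comparison of $\psi$ with field traces, and the computation of exact annihilators at each finite level. We take only definitions from \cite{leizerbes12}.

 Several of the ingredients have a history. Reading signed conditions from the coordinates of $(1-\vp)x$ is the principle behind the Coleman maps of Lei, Loeffler and Zerbes \cite{leiloefflerzerbes10}. For $K=\Qp$, the kernels of the signed Coleman maps were determined in \cite[Proposition~8.18]{kobayashi03} and \cite[\S4]{lei11}, and the decomposition into trace-zero pieces is used both in \cite{lei11} and in \cite{leizerbes12}. The action of $\Qpp$ on $V$ reflects the classical fact that $\hat E$ becomes a Lubin--Tate group over $\Qpp$, which is exploited for CM curves by Pollack and Rubin \cite{pollackrubin04}. The element $\Omega$ is a period of this group, although we will not need any Lubin--Tate theory.

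 When $E$ is ordinary at $p$, Lei and Zerbes showed that their construction recovers the usual Selmer group \cite[Theorem~3.15]{leizerbes12}, using the theorem on universal norms of Perrin-Riou and Berger \cite{perrinriou00,berger05}. In Section~\ref{ordinary}, we give a direct proof. The idea of studying universal norms through the Cherbonnier--Colmez formula comes from \cite{berger05}.

 Section~\ref{background} states the results from $p$-adic Hodge theory that we use, and Section~\ref{signed} contains the definitions of the Selmer groups. The main theorem is proved in Section~\ref{jump}, which is independent of Section~\ref{ordinary}.


\section{Notation and background}\label{background}

 Throughout, $E/\QQ$ has good reduction at $p\ge3$, and $D=\DD_{\cris}(V)$ is its Dieudonn\'e module over $\Qp$. Tensor products with $V$ or $D$ are taken over $\Qp$. The letter $K$ denotes a finite extension of $\Qp$. We write $H_K=\Gal(\overline{\QQ}_p/K_\infty)$ and abbreviate $\Tr_{K_n/K_m}$ to $\Tr_{n/m}$. Note that $[K_n:K_{n-1}]=p$ for $n\gg0$.

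 \subsection{Overconvergent periods}

  We use the standard rings of periods, for which we refer to \cite[\S\S1--2]{berger02}. In particular, $\tilde\EE=\varprojlim_{x\mapsto x^p}\CC_p$ has the valuation $\vE(a)=v_p(a^{(0)})$, the kernel of $\theta:\BdR\to\CC_p$ is generated by $t$, and $\BB\subset W(\tilde\EE)[1/p]$ is Fontaine's field, with $\BB^{\vp=1}=\Qp$. Let
  \[ \BB^{\dagger,n}=\Big\{f=\sum_{k\gg-\infty}p^k[a_k]\in\BB\ :\ k+p^{-n}\vE(a_k)\to+\infty\Big\},\qquad \BB^\dagger=\bigcup_n\BB^{\dagger,n}. \]
  The rings $\BB^{\dagger,n}$ increase with $n$, and $\theta_n=\theta\circ\vp^{-n}$ is the ring homomorphism
  \[ \theta_n:\BB^{\dagger,n}\to\CC_p,\qquad f\mapsto\sum_kp^ka_k^{(n)}. \]
  It acts as $\vp^{-n}$ on the subfield $\Qpp$. Moreover, $\vp$ maps $\BB^{\dagger,n-1}$ into $\BB^{\dagger,n}$, and $\theta_n\circ\vp=\theta_{n-1}$. The next fact is well known (compare \cite[Lemma~4.2]{leizerbes12}); we include a direct proof.

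  \begin{lemma}\label{nonzero}
   If $f\in\BB^\dagger$ is non-zero, then $\theta_n(f)\ne0$ for all $n\gg0$.
  \end{lemma}
  \begin{proof}
   After multiplying by a power of $p$, we have $f=\sum_{k\ge0}p^k[a_k]$ with $a_0\ne0$. Since $f\in\BB^\dagger$, there is a constant $C$ such that $\vE(a_k)\ge\vE(a_0)-Ck$ for all $k\ge1$. The $k$-th term of $\theta_n(f)$ has valuation $k+p^{-n}\vE(a_k)$. Once $p^n>C$, the term with $k=0$ therefore has strictly smaller valuation than all the others.
  \end{proof}

 \subsection{The comparison isomorphisms}

  Let $\calB=\tilde\BB^+_{\rig}[1/t]$, where $\tilde\BB^+_{\rig}=\bigcap_n\vp^n(\BB^+_{\cris})$. As $V$ is crystalline, we have $\calB\otimes V=\calB\otimes D$, compatibly with $\vp$ and the filtrations \cite[\S1.2]{berger02}. The equality $\BB_{\cris}^{\vp=1}\cap\BdR=\Qp$ gives
  \begin{equation}\label{recover}
   V=(\calB\otimes D)^{\vp=1}\cap(\BdR\otimes V).
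  \end{equation}
  Fix a basis $v_1$ of the line $\Fil^0D$. Since $\Fil^{-1}D=D$ and $\Fil^1D=0$, for any $v_2\in D\setminus\Fil^0D$ we have
  \begin{equation}\label{lattice}
   \BdR\otimes V=\BdR v_1\oplus t\BdR v_2.
  \end{equation}
  Hence $\theta\otimes1:\BdR\otimes D\to\CC_p\otimes D$ sends each $u\in V$ to a multiple $h(u)v_1$ of $v_1$. This defines the Hodge--Tate map $h:V\to\CC_p$. It is $\Qp$-linear, and it is non-zero because $v_1\in\BdR\otimes V$.

  Berger's ring $\calR=\tilde\BB^\dagger_{\rig}[1/t]$ is an integral domain with a Frobenius, and it contains $\calB$, $\BB^\dagger$ and the Robba ring $\BB^\dagger_{\rig,K}$ \cite[\S2]{berger02}. Put $\DD^\dagger_K(V)=(\BB^\dagger\otimes V)^{H_K}$. His comparison isomorphism \cite[\S3]{berger02} is the equality
  \begin{equation}\label{comparison}
   \BB^\dagger_{\rig,K}[1/t]\otimes_{\BB^\dagger_K}\DD^\dagger_K(V)=\BB^\dagger_{\rig,K}[1/t]\otimes D
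  \end{equation}
  inside $\calR\otimes V=\calR\otimes D$. It respects $\vp$, and hence also the usual left inverse $\psi$ of $\vp$, which acts on the right-hand side by $\psi(fv)=\psi(f)\vp^{-1}(v)$.

 \subsection{The reciprocity law}

  Let $\HIw(K,T)=\varprojlim H^1(K_n,T)$, with projections $\pr_n$. We identify it with $\DD_K(T)^{\psi=1}\subset(\BB\otimes V)^{H_K}$ by Fontaine's isomorphism \cite[Th\'eor\`eme~II.1.3]{cherbonniercolmez99}, where $\DD_K(T)$ is the $(\vp,\Gamma)$-module of $T$ over $K$. Define
  \[ \partial_n:\BB^{\dagger,n}\otimes V\to\CC_p,\qquad f\otimes u\mapsto\theta_n(f)h(u). \]
  In other words, $\partial_n(y)v_1$ is the reduction modulo $t$ of $\vp^{-n}(y)\in\BdR\otimes D$. We have $\partial_n\circ\vp=\partial_{n-1}$.

  \begin{theorem}[Cherbonnier--Colmez]\label{reciprocity}
   There is an integer $N(K,V)$ such that for all $n\ge N(K,V)$ and all $x\in\HIw(K,T)$, we have $x\in\BB^{\dagger,n}\otimes V$ and
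   \[ \exp^*_{K_n}(\pr_nx)=p^{-n}\partial_n(x)v_1. \]
   In particular, $\partial_n(x)\in K_n$.
  \end{theorem}
  \begin{proof}
   This is \cite[Proposition~III.3.2 and Th\'eor\`eme~IV.2.1]{cherbonniercolmez99}, applied to $V$.
  \end{proof}

  We let $N(K,V)$ be any integer with this property. This agrees with \cite[\S4.2]{leizerbes12}, where both assertions are used for all $n\ge N(K,V)$; see the proof of Corollary~4.7 there.

  For $x\in\HIw(K,T)$ and $P\in E(K_n)$, let $\langle x,P\rangle\in\Zp$ be the Tate pairing of $\pr_nx$ with the Kummer class of $P$. It does not change when $n$ is increased. The formal logarithm is a Galois-equivariant isomorphism $\log:\hat E(K_n)\otimes\QQ\to K_n$, under which the Kummer map becomes the Bloch--Kato exponential \cite[Example~3.10.1]{blochkato90}. Since $\exp^*$ is the adjoint of this exponential, Theorem~\ref{reciprocity} says that
  \begin{equation}\label{pairing}
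   \langle x,P\rangle=p^{-n}\Tr_{K_n/\Qp}\big(\partial_n(x)\log P\big)\qquad\text{for $P\in\hat E(K_n)$, $n\ge N(K,V)$},
  \end{equation}
  once $\log$ has been scaled by a constant in $\Qp^\times$ to match the choice of $v_1$. Comparing \eqref{pairing} at levels $n$ and $n-1$ for $P\in\hat E(K_{n-1})$, we obtain
  \begin{equation}\label{trace}
   \Tr_{n/n-1}\partial_n(x)=p\,\partial_{n-1}(x)\qquad\text{for $n>N(K,V)$}.
  \end{equation}


\section{The signed Selmer groups}\label{signed}

 In this section, we recall the definitions of \cite[\S3]{leizerbes12} and treat the ordinary case. Local Tate duality makes the compact group $\HIw(K,T)$ and the discrete group $H^1(K_\infty,\Ep)$ Pontryagin dual to each other. For a subgroup $A\subset E(K_\infty)$, let $\kappa(A)\subset H^1(K_\infty,\Ep)$ be the image of $A\otimes\Qp/\Zp$ under the Kummer map, and put
 \[ A^\perp=\left\{x\in\HIw(K,T):\langle x,P\rangle=0\text{ for all }P\in A\right\}. \]

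 Let $\HIw(K,T)^i$ be one of the subgroups in Definitions~\ref{defss} and~\ref{deford} below, and let $H^1_{f,i}(K_n,\Ep)$ be the exact annihilator of its image under $\pr_n$. The direct limit $H^1_{f,i}(K_\infty,\Ep)$ of these groups is then the exact annihilator of $\HIw(K,T)^i$.

 \begin{definition}\label{defsel}
  Let $L$ be a number field. At a prime $\nu\mid p$ of $L_\infty$, the usual Selmer group $\Sel(E/L_\infty)$ has the local condition $\kappa(E(K_\infty))$, where $K=L_\nu$. The signed Selmer group $\Sel^i(E/L_\infty)$ is obtained by imposing $H^1_{f,i}(K_\infty,\Ep)$ instead at each such prime, and keeping the conditions away from $p$.
 \end{definition}

 \begin{lemma}\label{duality}
  If $A^\perp=\HIw(K,T)^i$, then $\kappa(A)=H^1_{f,i}(K_\infty,\Ep)$.
 \end{lemma}
 \begin{proof}
  The pairing of $x$ with the class of $P\otimes p^{-k}$ is $p^{-k}\langle x,P\rangle$ modulo $\Zp$, so $A^\perp$ is the exact annihilator of $\kappa(A)$. By Pontryagin duality, $\kappa(A)$ is the exact annihilator of $A^\perp$.
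 \end{proof}

 \subsection{The supersingular case}\label{supersingular}

  Suppose that $a_p=0$, so that $\vp^2=-p^{-1}$ on $D$. Then $\vp$ has no eigenvector in $D$, so $v_1$ and $v_2=\vp(v_1)$ form a basis, and $\vp(v_2)=-p^{-1}v_1$. Using \eqref{comparison}, write $x\in\HIw(K,T)$ as $x_1v_1+x_2v_2$.

  \begin{definition}\label{defss}
   For $i=1,2$, the group $\HIw(K,T)^i$ consists of those $x$ for which $\vp(x_i)=-p\psi(x_i)$.
  \end{definition}

  \begin{remark}
   The matrix of $\vp$ displayed in \cite[\S3.1]{leizerbes12} is normalised as for $V(-1)$. With either normalisation, $v_2$ is a multiple of $\vp(v_1)$, and Definition~\ref{defss} is unaffected by scaling $v_1$ and $v_2$.
  \end{remark}

  We have $x=\psi(x)=\psi(x_2)v_1-p\psi(x_1)v_2$ and $\vp(x)=-p^{-1}\vp(x_2)v_1+\vp(x_1)v_2$. Subtracting gives
  \begin{equation}\label{oneminusphi}
   (1-\vp)x=p^{-1}\big(\vp(x_2)+p\psi(x_2)\big)v_1-\big(\vp(x_1)+p\psi(x_1)\big)v_2.
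  \end{equation}
  Thus each signed condition is the vanishing of one coordinate of $(1-\vp)x$.

 \subsection{The ordinary case}\label{ordinary}

  Suppose that $E$ is ordinary at $p$, and let $\alpha$ be the unit root of $X^2-a_pX+p$. The line $\hat V=T_p\hat E\otimes\Qp$ has Hodge--Tate weight $1$, and $V/\hat V$ is the rational Tate module of the reduction of $E$. Choose a basis $w_1,w_2$ of $D$ with $w_1\in\DD_{\cris}(\hat V)$, such as the basis $\bar\nu_j\otimes t^{-1}e_1$ of \cite[\S3.2]{leizerbes12}. Then $w_1\notin\Fil^0D$, and $\vp$ acts on $D/\Qp w_1$ as $\alpha^{-1}$. Write $x\in\HIw(K,T)$ as $x_1w_1+x_2w_2$.

  \begin{definition}\label{deford}
   The group $\HIw(K,T)^2$ consists of those $x$ for which $\vp(x_2)=\alpha x_2$.
  \end{definition}

  \begin{theorem}\label{mainord}
   If $E$ has good ordinary reduction at $p$, then $\Sel^2(E/L_\infty)=\Sel(E/L_\infty)$ for every number field $L$.
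  \end{theorem}
  \begin{proof}
   By Lemma~\ref{duality}, it is enough to prove that $\HIw(K,T)^2=E(K_\infty)^\perp$ for every $K$. Choose a basis $u_1,u_2$ of $V$ with $u_1\in\hat V$, and write $x\in\HIw(K,T)$ as $f_1\otimes u_1+f_2\otimes u_2$ with $f_j\in\BB^\dagger$. We show that each of the two groups is defined by the equation $f_2=0$.

   We have $u_1\in\calB w_1$, and $u_2\equiv\omega w_2$ modulo $\calB w_1$ for some non-zero $\omega\in\calB$. Hence $x_2=f_2\omega$. Since $\vp$ fixes $u_2$, we have $\vp(\omega)=\alpha\omega$. So $x\in\HIw(K,T)^2$ if and only if $\vp(f_2)=f_2$, that is, $f_2\in\Qp$. In that case the image of $x$ in $\BB\otimes(V/\hat V)$ lies in $(V/\hat V)^{H_K}$. This space is zero because the residue field of $K_\infty$ is finite, so $f_2=0$.

   Next, $u_1\in\calB w_1$ implies that $h(u_1)v_1\in\CC_pw_1$, so $h(u_1)=0$. Therefore $h(u_2)\ne0$ and $\partial_n(x)=\theta_n(f_2)h(u_2)$. As $\hat E(K_n)$ has finite index in $E(K_n)$, formula \eqref{pairing} shows that $x\in E(K_\infty)^\perp$ if and only if $\theta_n(f_2)=0$ for all $n\ge N(K,V)$. By Lemma~\ref{nonzero}, this is equivalent to $f_2=0$.
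  \end{proof}


\section{The jumping conditions}\label{jump}

 From now on $a_p=0$, and $v_1,v_2$ is the basis of Section~\ref{supersingular}. We fix $i\in\{1,2\}$. Congruences between integers are taken modulo $2$.

 \subsection{Preliminary results on the periods of \texorpdfstring{$V$}{V}}

  \begin{lemma}\label{period}
   There exist $\Omega\in\calB\cap\BdR$ with $\theta(\Omega)\ne0$ and a $\Qp$-linear isomorphism $c:V\to\Qpp$ such that
   \[ u=c(u)\Omega\,v_1+\vp\big(c(u)\Omega\big)v_2\qquad\text{and}\qquad h(u)=c(u)\theta(\Omega)\qquad\text{for all $u\in V$}. \]
  \end{lemma}
  \begin{proof}
   An element $av_1+bv_2$ of $\calB\otimes D$ is fixed by $\vp$ if and only if $b=\vp(a)$ and $\vp^2(a)=-pa$. By \eqref{recover} and \eqref{lattice}, the map $a\mapsto av_1+\vp(a)v_2$ is therefore an isomorphism from
   \[ U=\left\{a\in\calB\ :\ \vp^2(a)=-pa,\quad a\in\BdR,\quad\vp(a)\in t\BdR\right\} \]
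   onto $V$. All three conditions are preserved under multiplication by $\Qpp$. Since $U$ has dimension $2$ over $\Qp$, it follows that $U=\Qpp\Omega$ for some $\Omega$, which gives $c$ and the first formula. Applying $\theta\otimes1$ gives the second, and $\theta(\Omega)\ne0$ because $h\ne0$.
  \end{proof}

  For $j\in\ZZ$, define
  \[ c_j:\BB^{\dagger}\otimes V\to\BB^{\dagger},\qquad f\otimes u\mapsto f\,\vp^j(c(u)). \]
  This map depends only on the parity of $j$, and it sends $\BB^{\dagger,n}\otimes V$ to $\BB^{\dagger,n}$. For $y\in\BB^{\dagger,n}\otimes V$, we have
  \begin{align}
   y&=c_2(y)\,\Omega\,v_1+c_1(y)\,\vp(\Omega)\,v_2,\label{coordinates}\\
   \partial_n(y)&=\theta(\Omega)\,\theta_n\big(c_n(y)\big).\label{values}
  \end{align}
  Indeed, it suffices to take $y=f\otimes u$. Then $\theta_n(c_n(y))=\theta_n(f)c(u)$, and the two identities are the two formulae of Lemma~\ref{period}.

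 \subsection{Comparison of the local conditions}

  Let $N\ge N(K,V)$. The groups $\hat E^i_N(K_n)$ defined by \eqref{jumping} increase with $n$, and we write $\hat E^i_N(K_\infty)$ for their union.

  \begin{lemma}\label{orthogonal}
   A class $x\in\HIw(K,T)$ lies in $\hat E^i_N(K_\infty)^\perp$ if and only if $\partial_m(x)\in K_{m-1}$ for all $m>N$ with $m\equiv i$.
  \end{lemma}
  \begin{proof}
   Let $C_m$ be the kernel of $\Tr_{m/m-1}$ on $\hat E(K_m)$. If $m>N$ and $m\equiv i$, then $C_m\subset\hat E^i_N(K_m)$, since all the traces occurring in \eqref{jumping} vanish. Conversely, let $P\in\hat E^i_N(K_n)$, and put
   \[ P_m=[K_n:K_m]^{-1}\Tr_{n/m}P\in\hat E(K_m)\otimes\QQ\qquad(N\le m\le n). \]
   Then $P_{m-1}$ is the average of $P_m$ over $\Gal(K_m/K_{m-1})$. So $P_m-P_{m-1}$ lies in $C_m\otimes\QQ$, and by \eqref{jumping} it is zero when $m\not\equiv i$. Since $P_N=0$, these differences add up to $P$. Thus a non-zero multiple of $P$ lies in the sum of the $C_m$ with $m>N$ and $m\equiv i$, and $\hat E^i_N(K_\infty)^\perp$ is the intersection of the corresponding $C_m^\perp$.

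   Finally, $\log$ identifies $C_m\otimes\QQ$ with the kernel of $\Tr_{m/m-1}$ on $K_m$, whose orthogonal complement for the trace form of $K_m/\Qp$ is $K_{m-1}$. By \eqref{pairing}, $x\in C_m^\perp$ if and only if $\partial_m(x)\in K_{m-1}$.
  \end{proof}

  \begin{proposition}\label{local}
   For every $N\ge N(K,V)$, we have $\hat E^i_N(K_\infty)^\perp=\HIw(K,T)^i$.
  \end{proposition}
  \begin{proof}
   Let $x\in\HIw(K,T)$, and put $g=c_i\big((1-\vp)x\big)\in\BB^{\dagger,N+1}$. Since $\Omega$ and $\vp(\Omega)$ are non-zero in the domain $\calR$, comparing \eqref{oneminusphi} with \eqref{coordinates} shows that $x\in\HIw(K,T)^i$ if and only if $g=0$. Since $\partial_n\circ\vp=\partial_{n-1}$, formula \eqref{values} gives
   \begin{equation}\label{key}
    \partial_n(x)-\partial_{n-1}(x)=\theta(\Omega)\,\theta_n(g)\qquad\text{for all $n>N$ with $n\equiv i$}.
   \end{equation}

   If $g=0$, then $\partial_n(x)=\partial_{n-1}(x)\in K_{n-1}$ for all such $n$, so $x\in\hat E^i_N(K_\infty)^\perp$ by Lemma~\ref{orthogonal}.

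   Conversely, let $x\in\hat E^i_N(K_\infty)^\perp$, so that $\partial_n(x)\in K_{n-1}$ for all such $n$. Whenever $[K_n:K_{n-1}]=p$, formula \eqref{trace} then reads $p\,\partial_n(x)=p\,\partial_{n-1}(x)$. By \eqref{key}, $\theta_n(g)=0$ for infinitely many $n$, and hence $g=0$ by Lemma~\ref{nonzero}.
  \end{proof}

 \subsection{Comparison of the Selmer groups}

  Let $L$ be a number field, and let $N$ be an integer such that $N\ge N(L_\nu,V)$ for every prime $\nu\mid p$ of $L$.

  \begin{definition}
   For $n>N$, let $\Sel^{(i)}_N(E/L_n)$ be the group of classes in $\Sel(E/L_n)$ whose localisation at each prime $\nu\mid p$ of $L_n$ lies in the Kummer image of $\hat E^i_N(K_n)\otimes\Qp/\Zp$, where $K=L_\nu$. Let $\Sel^{(i)}_N(E/L_\infty)$ be the direct limit of these groups.
  \end{definition}

  \begin{theorem}\label{main}
   Let $E/\QQ$ have good reduction at $p\ge3$ with $a_p=0$. For every number field $L$, every $N$ as above and $i=1,2$, we have
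   \[ \Sel^{(i)}_N(E/L_\infty)=\Sel^i(E/L_\infty). \]
  \end{theorem}
  \begin{proof}
   There are only finitely many primes $\nu\mid p$ in $L_\infty$, so the left-hand side consists of the classes in $\Sel(E/L_\infty)$ which lie in $\kappa(\hat E^i_N(K_\infty))$ at each of them. As this subgroup is contained in $\kappa(E(K_\infty))$, the left-hand side is the Selmer group with local conditions $\kappa(\hat E^i_N(K_\infty))$ above $p$ and the usual ones elsewhere. By Proposition~\ref{local} and Lemma~\ref{duality},
   \[ \kappa\big(\hat E^i_N(K_\infty)\big)=H^1_{f,i}(K_\infty,\Ep), \]
   so these are the conditions of Definition~\ref{defsel}.
  \end{proof}


\begin{thebibliography}{LLZ10}

\bibitem[Ber02]{berger02}
L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[Ber05]{berger05}
L.~Berger, \emph{Repr\'esentations de de Rham et normes universelles}, Bull. Soc. Math. France \textbf{133} (2005), 601--618.

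\bibitem[BK90]{blochkato90}
S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Progr. Math. \textbf{86}, Birkh\"auser, 1990, 333--400.

\bibitem[CC99]{cherbonniercolmez99}
F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999), 241--268.

\bibitem[Kob03]{kobayashi03}
S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem[Lei11]{lei11}
A.~Lei, \emph{Iwasawa theory for modular forms at supersingular primes}, Compos. Math. \textbf{147} (2011), 803--838.

\bibitem[LLZ10]{leiloefflerzerbes10}
A.~Lei, D.~Loeffler and S.~L. Zerbes, \emph{Wach modules and Iwasawa theory for modular forms}, Asian J. Math. \textbf{14} (2010), 475--528.

\bibitem[LZ12]{leizerbes12}
A.~Lei and S.~L. Zerbes, \emph{Signed Selmer groups over $p$-adic Lie extensions}, J. Th\'eor. Nombres Bordeaux \textbf{24} (2012), 377--403. Numbering refers to arXiv:1104.2168.

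\bibitem[Per00]{perrinriou00}
B.~Perrin-Riou, \emph{Repr\'esentations $p$-adiques et normes universelles, I. Le cas cristallin}, J. Amer. Math. Soc. \textbf{13} (2000), 533--551.

\bibitem[PR04]{pollackrubin04}
R.~Pollack and K.~Rubin, \emph{The main conjecture for CM elliptic curves at supersingular primes}, Ann. of Math. (2) \textbf{159} (2004), 447--464.

\end{thebibliography}

\end{document}
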